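\documentclass[leqno,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\NEpi}{\mathsf{NEpi}}
\newcommand{\TKer}{\mathsf{TKer}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A short proof of the characterisation\\ of prenormal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\hrule\vspace{.7em}
\noindent\textbf{Abstract.}
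Mantovani and Messora characterised prenormal categories, pointed or not, by
the existence of certain stable factorisation systems. We give a short,
self-contained proof of their result. Both directions follow from one lemma,
which tells from the kernel of a composite $me$ whether $m$ has a trivial
kernel. The proof also shows that their subreflectivity hypothesis is
superfluous when the right class of the factorisation system is prescribed. An
example shows that it cannot be dropped when the left class is prescribed. The
same argument covers semi-prenormal categories, without the use of equalisers.
\vspace{.7em}\hrule

\tableofcontents
\bigskip\hrule

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A homomorphism of commutative monoids can be factored through its image, or
through the quotient of its domain by its kernel. Both factorisations are
stable under pullback but, unlike for groups, they differ: addition
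$\mathbb N\times\mathbb N\to\mathbb N$ has zero kernel and is not injective.
To study the second factorisation on its own, Mantovani and Messora \cite{MM}
introduced \emph{prenormal categories}. These generalise the normal categories
of \cite{JAN}, and make sense without a zero object once a subcategory $\Z$ of
trivial objects has been chosen. The central result of
\cite[Section~5]{MM} is that prenormality amounts to normal epimorphisms and
maps with a trivial kernel forming a stable factorisation system. Moreover, if
$\Z$ is \emph{subreflective}, it is enough to prescribe either one of the two
classes.

The aim of this paper is to simplify the proof of that result. Most of the work
in \cite{MM} goes into the case of a stable factorisation system $(\E,\M)$ in
which $\M$ consists of the maps with a trivial kernel, where one has to show
that the maps in $\E$ are cokernels. That case is treated separately from the
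construction of the factorisation system, and relies on several closure
properties of subreflective subcategories. We replace both arguments by one
observation (Lemma~\ref{key}): for $e$ in a pullback-stable class orthogonal to
the maps with a trivial kernel,
\begin{center}
\emph{$m$ has a trivial kernel if and only if $e$ annihilates the kernel of
$me$.}
\end{center}
Taking $e$ to be the cokernel of a kernel gives the factorisation system.
Taking $e$ from the factorisation of a map $\pair fg$ into a product gives the
converse (Proposition~\ref{main}). No closure property of subreflective
subcategories is needed, and in fact this converse holds without
subreflectivity. Section~\ref{sec-semi} records the version for semi-prenormal
categories, and Section~\ref{sec-ex} shows that the remaining use of
subreflectivity is necessary.

The only earlier proof known to us is the one in \cite{MM}; the sequel
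\cite{MM2} uses the factorisation system without proving it again. We keep two
ideas from \cite{MM}: pulling a quotient back along a kernel, and factoring
$\pair fg$. The second is also the device of Joyal's proof that covers in a
regular category are regular epimorphisms (see \cite[A1.3.4]{JOH}). Testing
epimorphisms against diagonals is standard (see \cite[14.11]{AHS}), and
stability of normal epimorphisms along normal monomorphisms was studied by
Grandis \cite{GRA}. What is new here is the reduction of both directions to a
single lemma, together with the weaker hypotheses. No result of \cite{MM} is
used in the proofs.

\section{Preliminaries}

We write $gf$ for `$f$ followed by $g$'. For maps $e$ and $m$, we write
$e\perp m$ if every commutative square $ma=be$ has a unique \emph{diagonal},
that is, a map $d$ with $de=a$ and $md=b$. The same notation is used for
classes of maps.

\begin{definition}
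A \emph{factorisation system} is a pair $(\E,\M)$ of classes of maps, closed
under composition with isomorphisms, such that $\E\perp\M$ and every map has
the form $me$ with $e\in\E$ and $m\in\M$. It is \emph{stable} if $\E$ is stable
under pullback.
\end{definition}

The only result we quote is that the two classes of a factorisation system
determine each other \cite[14.6]{AHS}:
\begin{equation}\label{determine}
\E=\{e\mid e\perp\M\},\qquad \M=\{m\mid \E\perp m\}.
\end{equation}

From now on $\C$ is a category and $\Z$ is a full, replete, mono-coreflective
subcategory. We denote the coreflection of an object $B$ by
$\eps_B\colon SB\to B$; it is a monomorphism. Except in
Section~\ref{sec-semi}, $\C$ has finite limits. The terminology below is that
of \cite{MM}, with the prefix `$\Z$-' mostly omitted.

\begin{definition}
A map is \emph{trivial} if it factors through an object of $\Z$. A
\emph{kernel} of $f$ is a map $k$ such that $fk$ is trivial and every $x$ with
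$fx$ trivial factors uniquely through $k$. \emph{Cokernels} are defined dually.
Kernels and cokernels of arbitrary maps are called \emph{normal monomorphisms}
and \emph{normal epimorphisms}. We write $\NEpi$ for the class of normal
epimorphisms, and $\TKer$ for the class of maps whose kernel is a trivial map.
\end{definition}

\begin{definition}
The category $\C$ is \emph{$\Z$-prenormal} if every kernel has a cokernel and
$\NEpi$ is stable under pullback. The subcategory $\Z$ is \emph{subreflective}
if every object admitting a map to an object of $\Z$ has a reflection in $\Z$.
\end{definition}

We shall use three well-known consequences of the definitions.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}[(a)]
\item A map into $B$ is trivial if and only if it factors through $\eps_B$.
The kernel of $f\colon A\to B$ is the pullback of $\eps_B$ along $f$.
\item A map $m$ is in $\TKer$ if and only if $x$ is trivial whenever $mx$ is.
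In particular, $\TKer$ contains all split monomorphisms and all maps with
domain in $\Z$.
\item $\NEpi\perp\TKer$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the universal property of the monomorphism $\eps_B$.
Part (b) holds because the maps $x$ with $mx$ trivial are those that factor
through the kernel of $m$. For (c), let $e$ be a cokernel of $x$, let
$m\in\TKer$, and suppose $ma=be$. Then $max=bex$ is trivial, so $ax$ is trivial
by (b). Hence $a=de$ for a unique $d$, and $md=b$ since $e$ is an epimorphism.
\end{proof}

\section{Prenormality and stable factorisations}

We begin with the lemma on which both directions rest.

\begin{lemma}\label{key}
Let $\E$ be a pullback-stable class of maps with $\E\perp\TKer$. Let
$e\colon A\to M$ be in $\E$, let $m\colon M\to B$ be any map, and let $k$ be
the kernel of $me$. Then $m\in\TKer$ if and only if $ek$ is trivial.
\end{lemma}

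\begin{proof}
If $m\in\TKer$, then $ek$ is trivial because $mek$ is. Conversely, suppose that
$ek$ is trivial. Let $l$ be the kernel of $m$, and form the pullback on the
left.
\[
\begin{tikzcd}
P\arrow[r,"l'"]\arrow[d,"e'"'] & A\arrow[d,"e"] &&
P\arrow[r,"t"]\arrow[d,"e'"'] & SM\arrow[d,"\eps_M"]\\
L\arrow[r,"l"'] & M &&
L\arrow[r,"l"']\arrow[ur,dashed] & M
\end{tikzcd}
\]
As $mel'=mle'$ is trivial, $l'$ factors through $k$. Thus $le'=el'$ is trivial,
which gives the square on the right. Since $e'\in\E$ and $\eps_M\in\TKer$, that
square has a diagonal, so $l$ is trivial.
\end{proof}

We can now prove the characterisation.

\begin{proposition}\label{main}
Let $\C$ be a finitely complete category and $\Z$ a mono-coreflective
subcategory. Consider the following conditions.
\begin{enumerate}[(i)]
\item $\C$ is $\Z$-prenormal.
\item $(\NEpi,\TKer)$ is a stable factorisation system.
\item $(\NEpi,\M)$ is a stable factorisation system for some class $\M$.
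\item $(\E,\TKer)$ is a stable factorisation system for some class $\E$.
\end{enumerate}
Then (i), (ii) and (iv) are equivalent and imply (iii). If $\Z$ is
subreflective, all four conditions are equivalent.
\end{proposition}

\begin{proof}
Clearly (ii) implies (iii) and (iv).

\medskip\noindent
(i)$\implies$(ii). Both classes are closed under composition with
isomorphisms, and they are orthogonal by Lemma~\ref{basic}(c). Given a map $f$,
let $e$ be the cokernel of its kernel and write $f=me$. Lemma~\ref{key},
applied to the stable class $\NEpi$, gives $m\in\TKer$.

\medskip\noindent
(iv)$\implies$(i). We show that every $f\colon A\to B$ in $\E$ is the cokernel
of its kernel $k\colon K\to A$. Let $g\colon A\to C$ be a map with $gk$
trivial, say $gk=\eps_Cc$. We have $fk=\eps_Bf'$, where $f'$ is a pullback of
$f$ and so lies in $\E$. We shall use the following three squares, each of
which has its left side in $\E$ and its right side in $\TKer$.
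\[
\begin{tikzcd}
K\arrow[r,"c"]\arrow[d,"f'"'] & SC\arrow[d] &
A\arrow[r,"e"]\arrow[d,"f"'] & M\arrow[d,"u"] &
A\arrow[r,"g"]\arrow[d,"f"'] & C\arrow[d,"{\pair{1}{1}}"]\\
SB\arrow[r]\arrow[ur,dashed] & 1 &
B\arrow[r,equal]\arrow[ur,dashed,"d"] & B &
B\arrow[r,"{\pair{h}{h'}}"']\arrow[ur,dashed] & C\times C
\end{tikzcd}
\]
In the first square, $SC\to1$ is in $\TKer$ by Lemma~\ref{basic}(b). The
diagonal shows that $gk$, like $fk$, factors through $f'$. Hence $\pair fg k$
factors through $SB$ and is trivial.

Now factor $\pair fg=\pair uv e$, with $e\colon A\to M$ in $\E$ and
$\pair uv\in\TKer$. Then $ek$ is trivial by Lemma~\ref{basic}(b). Since $k$ is
the kernel of $ue=f$, Lemma~\ref{key} gives $u\in\TKer$. The second square
therefore has a diagonal $d$, and $g=ve=(vd)f$.

For uniqueness, suppose $hf=h'f=g$. Then the third square commutes, and its
right side is in $\TKer$, being a split monomorphism. A diagonal of this square
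equals both $h$ and $h'$. So $f$ is the cokernel of $k$.

We have shown that $\E\subseteq\NEpi$. The reverse inclusion follows from
Lemma~\ref{basic}(c) and \eqref{determine}, so $\NEpi$ is stable. Finally, any
map can be written as $me$ with $e\in\E$ and $m\in\TKer$. By
Lemma~\ref{basic}(b) its kernel is that of $e$, and so has the cokernel $e$.

\medskip\noindent
(iii)$\implies$(ii), for $\Z$ subreflective. Lemma~\ref{basic}(c) and
\eqref{determine} give $\TKer\subseteq\M$. Conversely, let $m\in\M$ have kernel
$k\colon K\to A$. Since $mk$ is trivial, $K$ has a reflection
$\eta\colon K\to RK$ in $\Z$. For every object $Y$, composition with $\eps_Y$
and with $\eta$ gives bijections
\[
\hom(RK,Y)\cong\hom(RK,SY)\cong\hom(K,SY)\cong
\{\text{trivial maps }K\to Y\}.
\]
Their composite is $b\mapsto b\eta$, so $\eta$ is the cokernel of $1_K$. In
particular $\eta\perp m$, and $mk=b\eta$ for some $b$. The diagonal of this
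square factors $k$ through $RK$. Hence $m\in\TKer$.
\end{proof}

\begin{remark}
Proposition~\ref{main} contains the result of \cite[Section~5]{MM}, where
subreflectivity is assumed for both (iii) and (iv). It also contains the
pointed version in \cite[Section~2]{MM}: the zero objects of a pointed category
form a reflective and mono-coreflective subcategory, so all four conditions are
then equivalent.
\end{remark}

\section{The semi-prenormal case}
\label{sec-semi}

In this section we assume, in place of finite completeness, only that $\C$ has
pullbacks along normal monomorphisms. Each $\eps_B$ is the kernel of $1_B$, so
all kernels still exist. Following \cite[Section~8]{MM}, we call $\C$
\emph{$\Z$-semi-prenormal} if every kernel has a cokernel and $\NEpi$ is stable
under pullback along normal monomorphisms. The proposition below is proved
there with the assumption, for both (iii) and (iv), that $\C$ has binary
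products and equalisers and that $\Z$ is subreflective.

\begin{proposition}
In conditions (i)--(iv) of Proposition~\ref{main}, replace `prenormal' by
`semi-prenormal', and require stability only along normal monomorphisms. Then
(i) and (ii) are equivalent. They are equivalent to (iii) if $\Z$ is
subreflective. They are equivalent to (iv) if $\C$ has binary products and
either $\C$ has a terminal object or $\Z$ is subreflective.
\end{proposition}

\begin{proof}
All pullbacks in the preceding proofs were taken along normal monomorphisms,
namely along $l$ or a coreflection. Other limits occur only in
(iv)$\implies$(i), which uses binary products and a terminal object. The
terminal object serves only to show that $\pair fg k$ is trivial. If $\Z$ is
subreflective, this holds because $fk$ and $gk$ both factor through the
reflection of $K$.

It remains to prove (ii)$\implies$(i) without products. Write a given map as
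$me$, with $m\in\TKer$ and $e$ the cokernel of some $x$. Its kernel $k$ is also
the kernel of $e$. Since $x$ factors through $k$, the map $e$ is the cokernel
of $k$ as well.
\end{proof}

\section{An example}
\label{sec-ex}

We conclude by showing that subreflectivity cannot be omitted from the last
assertion of Proposition~\ref{main}.

\begin{example}
Let $\C$ be the ordered set $\{-1\}\cup[0,1]$ of real numbers, which is a
finitely complete category, and let $\Z=\C\setminus\{0\}$. This subcategory is
mono-coreflective, with $S0=-1$. The only non-trivial map is the identity
$1_0$ of the object $0$. It has no cokernel, because $(0,1]$ has no least
element. The cokernel of any other map is an identity, since the map is
trivial. Thus $\NEpi$ consists of the identities, and together with the class
of all maps it forms a stable factorisation system. So (iii) holds. However,
$1_0$ is the kernel of the map $0\to1$, and so (i) fails.
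\end{example}

\end{document}
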